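# Online matching with stochastic rewards: the optimal ratio within 0.007, and exactly in oversupplied markets

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online matching with stochastic rewards against the standard linear programming benchmark, with arbitrary success probabilities and vertex weights. The optimal competitive ratio was known to lie between 1/2 and 0.594. We show that it lies between 0.577 and 0.5839. We also determine it exactly in oversupplied markets, where the benchmark loads each vertex to at most κ ≤ ln 2.

## 1. Introduction

A finite set $U$ of offline vertices, with weights $w_u\ge0$, is known in advance. An oblivious adversary fixes a finite sequence of arrivals. Arrival $t$ reveals probabilities $p_{ut}\in[0,1]$, and the algorithm may attempt to match it to one available vertex $u$. The attempt succeeds independently with probability $p_{ut}$, and its outcome is observed immediately. A success earns $w_u$ and consumes $u$.

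For $\kappa>0$, define

$$
\mathrm{LP}_\kappa=\max\Big\{\sum_{u,t}w_up_{ut}z_{ut}\ :\ z\ge0,\quad \sum_u z_{ut}\le1\ \ \forall t,\quad \sum_t p_{ut}z_{ut}\le\kappa\ \ \forall u\Big\}.
$$

Let $c^*(\kappa)$ be the supremum of the numbers $c$ for which some randomized online algorithm earns at least $c\,\mathrm{LP}_\kappa$ in expectation on every instance. The classical benchmark, introduced by Mehta and Panigrahi [1], is $\mathrm{LP}_1$.

### Previous results

The best guarantees against $\mathrm{LP}_1$ were as follows.

| Probabilities | Guarantee |
|---|---|
| Arbitrary | 1/2 [2, 3] |
| Vanishing | 0.572 [4] |
| Identical | 0.572 [5] |
| Identical and vanishing | 0.576 [4] |

The upper bound of 0.621 in [1] was improved by machine search to 0.597 [6] and then 0.594 [7].

Udwani [8] recently beat 1/2 for arbitrary probabilities against the smaller *adaptive offline* benchmark. His ratios are 0.591 without weights and 0.531 with weights.

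Barrientos, Freund and Saban [9] asked how market imbalance affects the ratio. They call an instance *κ-oversupplied* if $\kappa\le 1$ is the least capacity with $\mathrm{LP}_\kappa=\mathrm{LP}_1$. For identical probabilities, they showed that $1/(1+\kappa)$ is optimal among *delayed* algorithms, which do not observe outcomes. The optimum over all online algorithms was not known for any κ.

### New results

Put

$$
\theta(d)=\frac1d-\frac1{e^d-1},\qquad \Gamma(\kappa)=1-(1-e^{-\kappa})\,e^{-\theta(\kappa)}.
$$

**Theorem 1.** With arbitrary probabilities and weights,

$$
0.577\ \le\ c^*(1)\ \le\ \Gamma(1)=0.5838\ldots
$$

**Theorem 2.** With arbitrary probabilities and weights, $c^*(\kappa)=\Gamma(\kappa)$ for $0<\kappa\le\ln2$. The upper bound $c^*(\kappa)\le\Gamma(\kappa)$ holds for every $\kappa>0$, even with unit weights and identical vanishing probabilities.

Theorem 1 is the first guarantee above 1/2 against $\mathrm{LP}_1$ in the general model, and it exceeds every entry of the table. Since $\mathrm{LP}_1$ bounds the adaptive offline benchmark, it also improves Udwani's weighted ratio from 0.531 to 0.577.

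For $\kappa\le 1$ our hard instances are κ-oversupplied. Theorem 2 therefore answers the question of [9] for unrestricted algorithms when $\kappa\le\ln 2$.

| κ | Optimal delayed ratio [9] | Optimal ratio |
|---|---|---|
| 1/4 | 0.800 | 0.863 |
| 1/2 | 0.667 | 0.751 |
| ln 2 | 0.591 | 0.679 |

**Limitations.** We conjecture that $c^*(1)=\Gamma(1)$, but do not prove it. Our algorithms depend on κ. They are explicit given a prior over instances, but the worst-case algorithms come from the minimax theorem, and we claim no bound on their running time.

### Approach and credit

Given a prior, we round the posterior mean of the offline optimum. This is the posterior matching principle of Kesselheim, Molinaro, Patton and Singla [10]; see also Tang, Wu and Wu [11].

The rounding gives each available vertex a weight inversely proportional to its survival probability. Deterministic weights of this kind appear in online correlated selection [12]. We compute the survival probability *along the realized history*. As a result, forcing one vertex to survive does not increase the expected weight of any competitor. Runs in which one vertex never succeeds are also used in [4, 5].

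This reduces the analysis to a single vertex facing competition whose mean is bounded. We treat that problem in two phases, with one estimate for each.

### Notation

Set $\theta(0)=1/2$. The function θ takes values in $(0,1)$. It decreases on $\mathbb R$, since $\theta'(d)=-d^{-2}+(2\sinh(d/2))^{-2}$. For $y>0$,

$$
\frac1{\ln(1+y)}=\frac1y+\theta(\ln(1+y)).\tag{1}
$$

We write $\beta=e^{-\kappa}$ and $\|R\|=(\mathbb E R^2)^{1/2}$.

## 2. The upper bound

We truncate the triangular instance of Karp, Vazirani and Vazirani [13] and append private demand.

There are $n$ unit-weight vertices, initially all *active*, and every edge has probability $p=\kappa/K$. In each of $m<n$ rounds, $K$ arrivals are adjacent to all active vertices. Then a uniformly random active vertex is retired. After these rounds, each active vertex receives $K$ arrivals adjacent only to it.

Assigning each round to the vertex retired in that round shows that $\mathrm{LP}_{\kappa'}=n\min(\kappa,\kappa')$ for all $\kappa'$.

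Fix any algorithm. Let $y_i$ be the expected fraction of active vertices that are consumed just before retirement $i$, with $y_0=0$. The retirement is independent of the past. Hence $y_i$ is also the probability that the retired vertex is consumed, and the expected consumed fraction among those remaining.

A round produces at most κ successes in expectation. Thus $y_i\le y_{i-1}+\kappa/(n-i+1)$, and so $y_i\le\kappa\ln\frac n{n-i}$. The expected reward is at most

$$
\sum_{i\le m}y_i+(n-m)\big(1-(1-y_m)(1-p)^K\big).
$$

Write $\theta=\theta(\kappa)$, and let $n,K\to\infty$ with $(n-m)/n\to\lambda=e^{-\theta}$. Since $(1-\kappa\theta)(1-\beta)=\kappa\beta$, the limiting reward per vertex is at most

$$
\kappa(1-\lambda-\lambda\theta)+\lambda(\kappa\theta+\kappa\beta)=\kappa\,\Gamma(\kappa).
$$

Some fixed retirement order is at least as bad as the average. This proves the upper bounds in both theorems. ∎

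## 3. The algorithm

### 3.1 Reduction to a known prior

Fix $U$, the weights and κ. It suffices to achieve $\mathbb E[\mathrm{ALG}]\ge c\,\mathbb E[\mathrm{LP}_\kappa]$ under every known, finitely supported prior over instances.

Indeed, the minimax theorem then gives a $c$-competitive randomized algorithm for each finite family of instances. Such an algorithm can be described by a distribution over actions at every history. These descriptions form a product of simplices, which is compact. The reward on a fixed instance is a continuous function of finitely many coordinates. By the finite intersection property, one algorithm is $c$-competitive on all instances.

Fix a prior, and choose an optimal solution $z$ of $\mathrm{LP}_\kappa$ for each instance. When arrival $t$ occurs, compute

$$
a_{ut}=\mathbb E_{\rm prior}[\,z_{ut}\mid\text{the first }t\text{ arrivals}\,].
$$

Then $\sum_u a_{ut}\le1$. On a fixed instance these numbers are deterministic.

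### 3.2 The rounding rule

Maintain numbers $Q_u$, initially 1. Let $M_u=1/Q_u$ if $u$ is available, and $M_u=0$ otherwise. At arrival $t$:

1. Attempt vertex $u$ with probability $s_u=a_{ut}M_u\big/\sum_v a_{vt}M_v$. If the denominator is zero, set all $s_u=0$.
2. For **every** $u$, whether attempted or not, multiply $Q_u$ by $1-p_{ut}s_u$.

Almost surely, every available vertex has $Q_u>0$.

From now on, fix a vertex $u$ and drop its subscript. Fractions with numerator proportional to $a$ are interpreted as zero when $a=0$.

**Lemma 3.** On each instance there are finitely supported random variables $L_t\ge0$, with $\mathbb EL_t\le1-a_t$, for which the following holds. If $Q_0=1$ and

$$
Q_t=Q_{t-1}-p_t\,\frac{a_tQ_{t-1}}{a_t+L_tQ_{t-1}},\tag{2}
$$

then $\mathbb EQ_t$ is the probability that $u$ is available after arrival $t$. The joint law of $L_1,\dots,L_t$ depends only on the first $t$ arrivals.

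*Proof.* Let $d_v=p_{vt}s_v$ be the conditional probability that $v$ is consumed in the current step. Modify the process by conditioning each step on $u$ not being consumed in that step. In the modified process, set $L_t=\sum_{v\ne u}a_{vt}M_v$, evaluated before step $t$. If $d_u=1$, stop the process and set all later $L$'s to zero. The update of $Q_u$ is exactly (2).

In a conditioned step, $v\ne u$ is consumed with probability $d_v/(1-d_u)\ge d_v$. If it survives, $M_v$ is divided by $1-d_v$. Thus $M_v$ is a supermartingale in the modified process, and $\mathbb EL_t\le\sum_{v\ne u}a_{vt}\le1-a_t$.

The original probability of a history in which $u$ survives is $Q_t$ times its modified probability. Summing over these histories proves the lemma. ∎

Below, $\mathbb E$ refers to the variables $L_t$ on a fixed instance.

### 3.3 Continuous time

Fix a large integer $n$, used only in the analysis. Cut arrival $t$ into $\lfloor np_t/\kappa\rfloor$ *pieces*. Each piece $j$ inherits values $a_j,z_j,L_j$ from its arrival. Then

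$$
\frac1n\sum_jz_j\le1,\qquad \frac1n\sum_j z_j\longrightarrow\frac1\kappa\sum_tp_tz_t\quad(n\to\infty).\tag{3}
$$

Let each piece last time $1/n$. Starting from $Q=q=1$, solve

$$
\dot Q=-\frac{\kappa aQ}{a+LQ},\qquad \dot q=-\frac{\kappa aq}{a+(1-a)q}.\tag{4}
$$

The *reference* $q$ is deterministic on a fixed instance.

The function $aQ/(a+LQ)$ is nondecreasing and Lipschitz in $Q$. From the same starting point, one arrival therefore lowers $Q$ at least as much under (2) as under (4). Solutions of (4) do not cross. By induction, the final value of the continuous process satisfies

$$
\Pr[u\text{ is consumed}]\ge1-\mathbb EQ.\tag{5}
$$

Henceforth $Q$ denotes the continuous process, which is always positive.

## 4. Two estimates

For $r>0$, define

$$
\psi_r(Q)=\begin{cases}Q,&Q\le r,\\ re^{Q/r-1},&Q\ge r.\end{cases}
$$

We have $Q\le\psi_r(Q)\le re^{Q/r-1}$, and $\psi_r(Q)/Q$ is nondecreasing. Considering the two cases in (4) gives

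$$
-\big(\ln\psi_r(Q)\big)^{\textstyle\cdot}\ \ge\ \frac{\kappa a}{a+rL}.\tag{6}
$$

### 4.1 The early phase

**Lemma 4.**

1. Whenever $q\ge e^{-0.4}$, we have $\|\psi_q(Q)\|\le q$. In particular, $\mathbb EQ\le q$.
2. When $q=0.7$ and $r=4/e^2$, we have $\mathbb E\psi_r(Q)\le0.7257$ and $\|\psi_r(Q)\|/e\le0.2687$.

*Proof.* Delete the intervals with $a=0$, and use $\tau=-\ln q$ as time. Put

$$
Y=\frac Qq,\qquad \alpha=\frac a{a+(1-a)q},\qquad \ell=\frac{Lq}{a+(1-a)q},\qquad \nu=\frac1{\alpha+\ell Y}.
$$

Then $Y'=(1-\nu)Y$ and $\mathbb E\ell\le1-\alpha$. Define $G$ by

$$
G(0)=1,\qquad G'=(1-\alpha)G-\ell .
$$

Since α is deterministic, $\mathbb EG\ge1$. We will bound $G$ pointwise in terms of $Y$.

The quantity $\varepsilon=1-GY$ starts at zero and satisfies

$$
\varepsilon'=\frac{(1-\nu)^2}\nu+(2-\alpha-\nu)\varepsilon.\tag{7}
$$

Hence $\varepsilon\ge0$. We claim that for $2\le c\le1/\tau$,

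$$
G\le1+\frac s{1+(c-\frac12)s}\qquad\text{if }Y=e^{-s}\le1,\tag{8}
$$

$$
(c-1)y<1\quad\text{and}\quad G\le1-\frac y{1-(c-1)y}\qquad\text{if }Y=1+y\ge1.\tag{9}
$$

For (8), we may assume $G(\tau)>0$. Then $G$ is positive at all earlier times. Since $GY\le1$, we have $(\ln G)'\le1-\alpha-\ell Y=1-1/\nu$. Also $\int_0^\tau\nu=\tau+s$. Cauchy–Schwarz gives

$$
\ln G\le F:=\tau-\frac{\tau^2}{\tau+s}=\frac{s\tau}{s+\tau}.
$$

Now (8) follows from $e^F-1\le F/(1-F/2)$.

For (9), let $\sigma=1-1/Y(\tau)$. Then $0<\int_0^\tau\nu=\tau-\ln Y\le\tau-\sigma$, and

$$
\int_0^\tau(1-\nu)Y^{-1/2}=2\big(1-Y(\tau)^{-1/2}\big)\ge\sigma.
$$

By (7), $(\varepsilon/Y)'\ge(1-\nu)^2/(\nu Y)$. Cauchy–Schwarz therefore gives $\varepsilon/Y\ge\sigma^2/(\tau-\sigma)$. Thus

$$
1-G=\sigma+\frac\varepsilon Y\ge\frac{\sigma}{1-\sigma/\tau}=\frac y{1-(1/\tau-1)y},
$$

with a positive denominator. This proves (9).

*Part 1.* Take $c=2.5$. If $Y\le1$, then $3-2G\ge1/(1+2s)\ge e^{-2s}$. If $Y\ge1$, then $3-2G\ge(1+y)/(1-y)\ge e^{2y}$. In both cases $(\psi_q(Q)/q)^2\le3-2G$. Take expectations.

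*Part 2.* Take $c=2.8<1/\ln(10/7)$. Put $\eta=0.7/r=1.29308\ldots$ and $Z=\psi_r(Q)/\psi_r(0.7)$. We show

$$
Z\le1+\eta(1-G),\qquad Z^2\le e^{0.0124}\big(1+2.3(1-G)\big).\tag{10}
$$

Suppose $Y=e^{-s}\le1$. Then $Z=e^{-\lambda}$, where $\lambda\ge s$ and $\lambda\ge\eta(1-e^{-s})$. Using $1-e^{-s}\ge s/(1+s)$ and $1+\eta<2.3$, we get

$$
Z\le\frac1{1+\lambda}\le1-\frac{\eta s}{1+2.3s}.
$$

Using $1-e^{-s}\ge s-s^2/2$, we get

$$
Z^{-2}\ge1+2\lambda+2\lambda^2\ge1+2\eta s+(2-\eta)s^2\ge1+2.3s.
$$

Together with (8), these give (10).

Suppose $Y=1+y\ge1$. Then $Z=e^{\eta y}\le1+\eta y/(1-1.8y)$, and (9) gives the first inequality. Also, $1+2.3(1-G)\ge(1+0.5y)/(1-1.8y)$ by (9). The second inequality follows from

$$
2\eta y+\ln\frac{1-1.8y}{1+0.5y}\le0.2862y-1.495y^2-1.944y^3<0.0124.
$$

For the last step, substitute the tangent bound $y^3\ge0.0192y-0.001024$ and maximize the resulting quadratic.

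Take expectations in (10). The result follows from $\psi_r(0.7)<0.7257$ and $0.7257\,e^{0.0062-1}<0.2687$. ∎

### 4.2 The late phase

From now on we use one of two parameter choices:

$$
\kappa\le\ln2,\quad r=\frac\kappa{e^\kappa-1};\qquad\text{or}\qquad\kappa=1,\quad r=\frac4{e^2}.\tag{11}
$$

Define $\Psi(R)=\mathbb ER-\beta\|R\|$.

**Lemma 5.** Let $a\in[0,1]$. Let $R,L\ge0$ be arbitrarily dependent, finitely supported random variables with $\mathbb EL\le1-a$. Put $h=\kappa a/(a+rL)$ and $R'=Re^{-h}$. Then

$$
a\,\mathbb ER'+(1-a)\beta\|R'\|\le\beta\|R\|,\tag{12}
$$

$$
\mathbb ER-\mathbb ER'\ge a\,\Psi(R).\tag{13}
$$

*Proof.* The cases $a=0$ and $a=1$ are immediate, since then $h=0$ and $h=\kappa$ respectively. Otherwise, put $b=1-a$ and $\rho=b/a$. We have

$$
0<h\le\kappa,\qquad \mathbb E[1/h]\le(1+r\rho)/\kappa.
$$

We will find $\mu\in(0,1)$ such that $g=1/(e^{2h}-\mu)$ satisfies

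$$
a^2\,\mathbb Eg\le\beta^2(1-b^2/\mu).\tag{14}
$$

**Step 1: (14) suffices.** Write $y=e^{-h}$, so that $g=y^2/(1-\mu y^2)$. By Cauchy–Schwarz, the left side of (12) is at most

$$
\sqrt{\mathbb E[R^2(1-\mu y^2)]}\,\sqrt{a^2\mathbb Eg}+\sqrt{\mathbb E[\mu R^2y^2]}\,\sqrt{\beta^2b^2/\mu}.
$$

A second application, together with (14), bounds this by $\beta\|R\|$.

For (13), observe that

$$
(1-\mu y^2)(1-b^2/\mu)\le(1-by)^2,\qquad (y-b)(1-by)\le a^2y.
$$

Hence $(y-b)_+^2(1-b^2/\mu)\le a^4g$, and (14) gives $\|(y-b)_+\|\le a\beta$. Therefore $\mathbb E[R(y-b)]\le a\beta\|R\|$, which is (13).

**Step 2: a tangent inequality.** For $0<k\le1$, put

$$
h_0=\ln(1+ka),\qquad \mu=b(1+ka),\qquad m=\frac{a(1+k)}{1+ka}.
$$

Then $\mu\in(0,1)$ and $m=1-b^2/\mu=1-\mu e^{-2h_0}$. We claim that for $0<h\le1$,

$$
a^2g\le\frac1{(1+k)^2}\Big[m+2h_0^2\Big(\frac1h-\frac1{h_0}\Big)\Big].\tag{15}
$$

With $d=2(h-h_0)$, this is equivalent to

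$$
\frac{e^d-1}{e^d-1+m}\ge\frac{2h_0d}{m(2h_0+d)}.
$$

Both sides have the sign of $d$. For $d\ne0$, taking reciprocals reduces the inequality to $1/m-1/(2h_0)\le\theta(d)$. By (1) and $k\le1$,

$$
\frac1m-\frac1{2h_0}=\frac1a\Big(\frac1{1+k}-\frac1{2k}\Big)+\frac k{1+k}-\frac{\theta(h_0)}2\le\frac{1-\theta(\ln2)}2<0.28.
$$

On the other hand, $\theta(d)\ge\theta(2)>0.34$. This proves (15).

**Step 3: $\kappa\le\ln2$.** Take $k=e^\kappa-1$. Since $h_0\le\kappa$,

$$
\mathbb E[1/h]\le\frac1{ka}+\theta(\kappa)\le\frac1{ka}+\theta(h_0)=\frac1{h_0}.
$$

Taking expectations in (15) gives (14).

**Step 4: $\kappa=1$ and $\rho\ge1.6$.** Take $k=1$ and put $\vartheta=\theta(h_0)$. Then $1/h_0=1+\rho+\vartheta$, $m=2/(\rho+2)$ and $\beta^2=r/4$. By (15), it suffices to show

$$
1+r\rho+(1-r)\frac{(1+\rho+\vartheta)^2}{\rho+2}\le1+\rho+\vartheta.
$$

This simplifies to

$$
\frac{(1-r)(1-\vartheta)^2}{\rho+2}\le(2r-1)\vartheta.
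$$

Here $\vartheta\ge\theta(\ln(18/13))>0.47$. The left side is below 0.036 and the right side is above 0.038.

**Step 5: $\kappa=1$ and $\rho\le1.6$.** As a function of $1/(2h)$, the quantity $g$ has derivative at most

$$
S(\mu)=\sup_{0<h\le1}\Big(\frac{2h}{e^h-\mu e^{-h}}\Big)^2.
$$

Hence $\mathbb Eg\le1/(e^2-\mu)+S(\mu)r\rho/2$. So (14) follows from

$$
\rho^2\Big(\frac1\mu-1\Big)+\frac\mu{e^2-\mu}\le2\rho\,(1-S(\mu)).\tag{16}
$$

The function $S$ is a supremum of convex functions, and $S(0)=4/e^2<0.542$. Moreover,

$$
\frac{e^h-0.8e^{-h}}h\ge1.8+\frac{0.2}h+0.1h+0.3h^2>2.299.
$$

The last step uses $0.3h^2\ge0.39h-0.12675$ and AM–GM. Thus $S(0.8)<0.757$.

If $0.3\le\rho\le1.6$, take $\mu=0.8$. Then (16) follows from $0.25\rho^2+0.1215\le0.486\rho$, which holds at both endpoints and hence between them.

If $\rho\le0.3$, take $\mu=8\rho/3$. Convexity gives $S(\mu)\le0.542+0.72\rho$. After division by ρ, (16) follows from $0.78-\rho\le0.916-1.44\rho$. ∎

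## 5. From the estimates to a competitive ratio

**Proposition 6.** Take $(\kappa,r)$ as in (11), and let $0<\xi\le1-e^{-0.4}$. Let $V$ and $k$ be positive continuous functions on $[0,\xi]$, with $V$ piecewise $C^1$ and $k$ nondecreasing. Put

$$
C=V(0),\qquad W(x)=1-C-\frac1\kappa\int_0^xV.
$$

Suppose that:

- **(a)** $\ln(1+k(x))/k(x)\le1-x$;
- **(b)** $-\kappa V'\ge kV$;
- **(c)** $V(x)+W(x)\ge1-x$;
- **(d)** whenever $q=1-\xi$, the variable $R=\psi_r(Q)$ satisfies

$$
\max\{\beta\|R\|,\ \mathbb ER-V(\xi)\}\le\min\{W(\xi),\ V(\xi)/k(\xi)\}.
$$

Then $c^*(\kappa)\ge C/\kappa$.

*Proof.* We give each piece a price $\pi_j$ that depends only on the arrivals up to and including its own. The definition of $a$ then gives

$$
\mathbb E_{\rm prior}\sum_j(z_j-a_j)\pi_j=0.\tag{17}
$$

**Slots.** Maintain $n$ slots with real prices $P_i$, initially $C$. Prices never increase. Each piece selects a slot of highest price and then updates the prices. Its price $\pi_j$ is the updated price of the selected slot. Write

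$$
\bar P=\frac1n\sum_iP_i,\qquad A=\frac1n\sum_ja_j\pi_j,
$$

where the second sum is over the pieces so far.

Let λ be the highest final price. If piece $j$ is not the last to select its slot, then $\pi_j\ge\lambda$. If it is the last to select slot $i$, then $\pi_j\ge P_i$ at the end. Hence $\sum_j(\lambda-\pi_j)_+\le\sum_i(\lambda-P_i)$. Using $0\le z_j\le1$, (3) and $\lambda\le C$, we obtain

$$
\frac1n\sum_jz_j\pi_j\ge\bar P-C\Big(1-\frac1n\sum_jz_j\Big).\tag{18}
$$

We will choose the updates so that, at the end of every instance,

$$
\mathbb EQ+A-\bar P\le1-C+O(1/n).\tag{19}
$$

Combining (5), (18) and (19) gives

$$
\Pr[u\text{ is consumed}]+\frac1n\sum_j(z_j-a_j)\pi_j\ge\frac Cn\sum_jz_j-O(1/n).
$$

Average over the prior, apply (17), and let $n\to\infty$ using (3). Multiplying by $w_u$ and summing over $u$ gives the ratio $C/\kappa$. It remains to arrange (19).

**Phase 1.** Put $x=1-q$. This phase lasts until $x$ reaches ξ. Let $x_j$ be the value of $\min(x,\xi)$ after piece $j$, with $x_0=0$. Set

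$$
h_j=\ln\big(1+k(x_{j-1})a_j\big),
$$

except that $h_j=0$ for the piece in which $x$ reaches ξ.

For $a>0$ and $k=k(x)$, condition (a) and identity (1) give

$$
\frac\kappa{\dot x}=\frac1a+\frac1q-1\le\frac1a+k\,\theta(\ln(1+k))\le\frac k{\ln(1+ka)}.
$$

Therefore $h_j/n\le\kappa^{-1}\int_{x_{j-1}}^{x_j}k$. By (b), $V(x)\ge V(x_j)\exp(\kappa^{-1}\int_x^{x_j}k)$ for $x\le x_j$. Consequently,

$$
\lambda_j:=\frac{V(x_j)e^{h_j/n}}{V(x_{j-1})}\le1,\qquad V(x_j)(e^{h_j/n}-1)\le\frac{k(x_j)}\kappa\int_{x_{j-1}}^{x_j}V.\tag{20}
$$

At piece $j$, multiply the selected price by $e^{-h_j}$, and then multiply all prices by $\lambda_j$. Their geometric mean becomes $V(x_j)$. Thus $\Delta_j:=\bar P_j-V(x_j)\ge0$.

Apart from the exceptional piece, the update satisfies

$$
\bar P_j=\lambda_j\bar P_{j-1}-k(x_{j-1})\,a_j\pi_j/n.
$$

Using (20) and the monotonicity of $k$, we get

$$
\frac{a_j\pi_j}n\le\frac{\Delta_{j-1}}{k(x_{j-1})}-\frac{\Delta_j}{k(x_j)}+\frac{k(x_j)}{k(x_{j-1})}\cdot\frac1\kappa\int_{x_{j-1}}^{x_j}V.
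$$

For the exceptional piece, the right side is nonnegative and the left side is at most $C/n$.

Each term $\kappa^{-1}\int_{x_{j-1}}^{x_j}V$ is at most $C/n$, and $\sum_j(k(x_j)/k(x_{j-1})-1)\le k(\xi)/k(0)$. Summing therefore shows that after piece $j$,

$$
A\le1-C-W(x_j)-\frac{\Delta_j}{k(x_j)}+O(1/n).\tag{21}
$$

If the instance ends before $x$ reaches ξ, then $\mathbb EQ\le1-x_j$ by Lemma 4, and $\bar P\ge V(x_j)$. Now (21) and (c) give (19).

**The switch.** Otherwise, let $R=\psi_r(Q)$ at the moment $x$ reaches ξ. After that piece, put

$$
m_i=P_i/V(\xi),\qquad R_i=m_iR,
$$

and lower each $P_i$ to $\min\{P_i,\Psi(R_i)\}$.

The $m_i$ have geometric mean 1 and arithmetic mean $1+\Delta_j/V(\xi)$. Moreover, $\mathbb ER_i-P_i$ is now $m_i$ times the left side of (d). Its average over the slots is therefore at most $W(\xi)+\Delta_j/k(\xi)$. Together with (21), this establishes three invariants:

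$$
\psi_r(Q)\le\Big(\prod_iR_i\Big)^{1/n},\qquad P_i\le\Psi(R_i),\qquad A+\frac1n\sum_i(\mathbb ER_i-P_i)\le1-C+O(1/n).
$$

**Phase 2.** For each later piece, put $h=\kappa a/(a+rL)$. Replace the selected slot's pair $(R,P)$ by

$$
R'=Re^{-h},\qquad P'=\min\{P,\Psi(R')\}.
$$

By Lemma 3, $P'$ depends only on the arrivals so far. The first invariant is preserved by (6), and the second by definition. For the third, we need

$$
aP'+\mathbb ER'-P'\le\mathbb ER-P.
$$

If $P'=\Psi(R')$, then (12) bounds the left side by $\beta\|R\|\le\mathbb ER-P$. If $P'=P$, the inequality follows from (13) and $P\le\Psi(R)$.

Finally, the first invariant and AM–GM give $\mathbb EQ\le\frac1n\sum_i\mathbb ER_i$. The third invariant then gives (19). ∎

## 6. Proofs of the lower bounds

### Theorem 2

Let $\kappa\le\ln2$ and $r=\kappa/(e^\kappa-1)$. Then $r\ge\ln2>e^{-0.4}$. Take $\xi=1-r=\kappa\theta(\kappa)$, and define

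$$
v(x)=(1-\beta)e^{(x-\xi)/\kappa},\qquad V=\kappa(1-v),\qquad k=\frac v{1-v}.
$$

Then $k$ is increasing and $C=\kappa\Gamma(\kappa)$. Since $V'=-v$, conditions (b) and (c) hold with equality.

For (a), put $f=\ln(1+k)/k=-(1-v)\ln(1-v)/v$. Since $v\le1-\beta$,

$$
-f'(x)=\frac1\kappa\Big(\frac{-\ln(1-v)}v-1\Big)\le\frac1{1-\beta}-\frac1\kappa=1-\theta(\kappa)<1.
$$

Thus $f(x)+x$ is increasing. It equals 1 at ξ, which proves (a).

For (d), we have

$$
V(\xi)=(1-\beta)r,\qquad W(\xi)=V(\xi)/k(\xi)=\beta r.
$$

At the switch $q=r$, so Lemma 4 gives $\mathbb ER\le\|R\|\le r$. Hence (d) holds, and Proposition 6 yields $c^*(\kappa)\ge\Gamma(\kappa)$. ∎

### Theorem 1

Take $\kappa=1$, $r=4/e^2$ and $\xi=0.3$. Writing $v=x-0.16$, define

$$
V(x)=\begin{cases}1-0.423e^x,&0\le x\le0.16,\\ V(0.16)-0.206v-0.9v^2,&0.16\le x\le0.3.\end{cases}
$$

Let $k(x)=6x/(3-4x)$ for $x\ge0.16$, and let $k(x)=k(0.16)=24/59$ for smaller $x$. Direct calculation gives

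$$
C=0.577,\quad V(0.16)=0.50360\ldots,\quad V(0.3)=0.45712\ldots,\quad W(0.3)=0.26873\ldots
$$

**(a)** For $k\ge0$ we have $\ln(1+k)\le k(6+k)/(6+4k)$. Indeed, the difference vanishes at zero and has derivative $4k^3/((1+k)(6+4k)^2)$. Our choice of $k$ satisfies $(6+k)/(6+4k)\le1-x$.

**(b)** On the first interval, $-V'/V\ge0.423/0.577>24/59$. On the second,

$$
-(3-4x)V'-6xV\ge0.0026+0.599v-5.1v^2+5.4v^3.
$$

This polynomial is concave on $[0,0.14]$ and positive at both endpoints.

**(c)** Equality holds on the first interval. On the second,

$$
(V+W+x)'=V'-V+1\ge1-0.458-0.504>0.
$$

**(d)** By Lemma 4,

$$
\max\{\beta\|R\|,\ \mathbb ER-V(0.3)\}\le0.2687<W(0.3).
$$

Also $k(0.3)=1$, so $V(0.3)/k(0.3)>0.45$.

Proposition 6 yields $c^*(1)\ge0.577$. ∎

## References

1. A. Mehta and D. Panigrahi. Online matching with stochastic rewards. FOCS 2012.
2. A. Mehta, B. Waggoner and M. Zadimoghaddam. Online stochastic matching with unequal probabilities. SODA 2015.
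3. N. Golrezaei, H. Nazerzadeh and P. Rusmevichientong. Real-time optimization of personalized assortments. *Management Science*, 2014.
4. Z. Huang and Q. Zhang. Online primal dual meets online matching with stochastic rewards: configuration LP to the rescue. STOC 2020.
5. Z. Huang, H. Jiang, A. Shen, J. Song, Z. Wu and Q. Zhang. Online matching with stochastic rewards: advanced analyses using configuration linear programs. arXiv:2309.10289.
6. Q. Zhang, A. Shen, B. Zhang, H. Jiang and B. Du. Online matching with stochastic rewards: provable better bound via adversarial reinforcement learning. ICML 2024.
7. Zhang et al. (2025), hard instances found with diffusion models, as reported in [8].
8. R. Udwani. Online matching with arbitrary stochastic rewards. arXiv:2611.03598.
9. B. Barrientos, D. Freund and D. Saban. Online matching and market imbalance. arXiv:2502.07731.
10. T. Kesselheim, M. Molinaro, K. Patton and S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616.
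11. Z. G. Tang, H. Wu and J. Wu. (Fractional) online stochastic matching via fine-grained offline statistics. STOC 2022.
12. R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan and Y. Zhong. Improved online correlated selection. FOCS 2021.
13. R. Karp, U. Vazirani and V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
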